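\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
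\newcommand{\cX}{\mathcal X}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathbb R\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Ch}{\mathsf{Ch}}

\title[Bivariant $K$-theory and the cardinal $\aleph_\omega$]{Bivariant $K$-theory, universal invariants, and the cardinal $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cisinski and Tabuada proved that the localizing motive of the base ring co-represents non-connective $K$-theory. Efimov computed the invariant co-represented by any countably presented category. We give a $K$-theoretic formula for the invariant co-represented by any category with a presentation of cardinality less than $\aleph_\omega$, and we show that the formula fails in cardinality $\aleph_\omega$. As an application, for a regular uncountable cardinal $\alpha$, all localizing invariants which preserve $\alpha$-filtered colimits factor through localizing motives if and only if $\alpha<\aleph_\omega$. In particular, there is an accessible localizing invariant which does not factor through motives. The proofs take place in ZFC.
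\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Localizing invariants}
Let $k$ be a non-zero commutative ring, or more generally a non-zero connective commutative ring spectrum. Let $\Cat$ be the $\infty$-category of small, idempotent complete, $k$-linear stable $\infty$-categories. When $k$ is a ring, these are the dg categories up to derived Morita equivalence.

In this article a \emph{localizing invariant} is a functor from $\Cat$ to a stable $\infty$-category which preserves the zero object and turns exact sequences into fiber sequences. We do not include any condition on colimits in this definition. For a regular cardinal $\alpha$, an \emph{$\alpha$-localizing invariant} is a localizing invariant which has a presentable target and preserves $\alpha$-filtered colimits. There is a universal one,
$$\cU_\alpha:\Cat\too\Mot_\alpha\,;$$
see \cite[Thm.\,5.11]{CT}. For $\alpha=\aleph_0$ we omit the index: $\Mot$ is the usual category of localizing motives \cite{Tab,BGT}. A functor inverted by $\cU$ is called a \emph{motivic equivalence}.

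\subsection*{Co-representability}
The main theorem of Cisinski and Tabuada \cite[Thm.\,7.16]{CT} is the identification
$$\RHom(\cU(k),\cU(\cA))\simeq\bbK(\cA)$$
with non-connective $K$-theory. They prove it first in $\Mot_\alpha$, for uncountable $\alpha$, and then show that the comparison map
$$c_\alpha(\cB,\cA):\RHom(\cU_\alpha(\cB),\cU_\alpha(\cA))\too\RHom(\cU(\cB),\cU(\cA))$$
is invertible when $\cB=k$. They also raise the problem of computing the invariant co-represented by an arbitrary $\cB$.

For smooth and proper $\cB$ the answer is $\bbK(\rep(\cB,\cA))$, where $\rep$ is the internal Hom of $\Cat$; see \cite{CT2}. To state the best result known so far, call $\cB$ \emph{$\alpha$-small} if it is $\alpha$-compact in $\Cat$, and let $\cS_\alpha\cA=\Ind(\cA)^\alpha/\cA$ be the Calkin category of $\cA$.

\begin{theorem*}[Efimov \cite{Ef2}]
If $\cB$ is $\aleph_1$-small, then
$$\RHom(\cU(\cB),\cU(\cA))\simeq\bbK(\rep(\cB,\cS_{\aleph_1}^2\cA))[-2]\,.$$
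\end{theorem*}

From this, Ramzi, Sosnilo and Winges deduced that $\cU$ is also universal among localizing invariants which preserve $\aleph_1$-filtered colimits; see \cite[Thm.\,6.1]{RSW}, and \cite[\S4]{Ef2} for a general base. We know of no earlier result of this kind for a cardinal larger than $\aleph_1$.

Our main result removes the countability hypothesis as far as it can be removed.

\begin{theorem*}[Thms.\,\ref{thm:main} and \ref{thm:sharp}]
Let $\alpha$ be an uncountable regular cardinal. For $\cB$ $\alpha$-small and $\cA$ arbitrary, there is a natural map
$$\colim_{m\geq0}\,\bbK(\rep(\cB,\cS_\alpha^m\cA))[-m]\too\RHom(\cU(\cB),\cU(\cA))\,.$$
\begin{itemize}
\item[(i)] It is an equivalence if $\cB$ is $\aleph_n$-small for some $n<\omega$.
\item[(ii)] Let $\alpha>\aleph_\omega$, and let $\cB$ be the category of perfect modules over the algebra of locally constant $k$-valued functions on $\{0,1\}^{\aleph_\omega}$. Then the map is not surjective on $\pi_0$ when $\cA$ is a direct sum of $\aleph_\omega$ copies of $\perf(k)$.
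\end{itemize}
\end{theorem*}

For $\cB=k$, part (i) reduces to the theorem of Cisinski and Tabuada. The category in (ii) is $\aleph_{\omega+1}$-small, so no regular cardinal is left between the two parts.

\subsection*{Applications}
The same threshold governs the universal property of $\cU$.

\begin{theorem*}[Thm.\,\ref{thm:universal}]
Let $\alpha$ be an uncountable regular cardinal. All $\alpha$-localizing invariants factor through $\cU$ if and only if $\alpha<\aleph_\omega$. Moreover, every localizing invariant inverts the motivic equivalences between $\aleph_n$-small categories, for every $n<\omega$.
\end{theorem*}

We also obtain a bivariant form of the description of Chern characters given in \cite[Thm.\,8.1]{CT}, with no condition on colimits; see Corollary~\ref{cor:chern}.

\subsection*{Strategy of the proof}
In Section~\ref{sec:alpha} we identify the colimit above with the spectrum of maps in $\Mot_\alpha$, for all $\alpha$-small $\cB$. This extends \cite[Thm.\,7.12]{CT}, and reduces the problem to the study of $c_\alpha$.

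Section~\ref{sec:negligible} contains the core of (i). We show that a localizing invariant which vanishes on all direct sums of $\aleph_1$-small categories vanishes on all $\aleph_n$-small categories. The idea is to trade a colimit over $\omega_{n+1}$ for a colimit over $\omega_n$ of colimits over trees of height at most $\omega_n$. The trees come from Todorcevic's subadditive functions \cite{To}. The statement is an analogue for categories of the finiteness of the cohomological dimension of $\omega_n$; see \cite{Mi}. In Section~\ref{sec:main} we apply it to the fiber of $c_\alpha$. Efimov's theorem, which we use without reproving it, starts the induction.

In Section~\ref{sec:counter} we construct an explicit invariant. It is the $K$-theory of families of objects depending on $n$ parameters, for all $n$ at once, which are assembled from pieces depending on a bounded number of parameters. Over a Boolean algebra of functions, a Clifford matrix gives a class which is assembled from pieces with one parameter each, and which nevertheless detects a product of $n$ idempotents. Kuratowski's free set theorem \cite{Ku} shows that, in cardinality $\aleph_\omega$, a direct sum of copies of $k$ carries no corresponding class.

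The two combinatorial lemmas we need are proved in the Appendix.

\section{Preliminaries}

\subsection{Notations}
Objects of $\Cat$ will be called \emph{categories}, and we write $k$ for $\perf(k)$. Subcategories are thick, quotients are idempotent completed, and $\bigoplus$ denotes the coproduct of $\Cat$. A sequence $\cA\to\cB\to\cC$ is \emph{exact} if the first functor is fully faithful and the second identifies $\cC$ with $\cB/\cA$. We write $K$ for connective $K$-theory and $\Cat^\alpha$ for the $\alpha$-small categories. The following facts are standard; see \cite{BGT,HSS,Ef1}.
\begin{itemize}
\item[(F1)] Exact sequences are preserved by direct sums, filtered colimits, arbitrary products, and tensor product with a fixed category. (For products, one uses that $x\oplus x[1]$ lifts to $\cB$ for every $x\in\cC$.)
\item[(F2)] $\Cat$ is compactly generated. Let $\alpha$ be uncountable and regular. A category is $\alpha$-small if and only if it is generated by fewer than $\alpha$ objects and its $k$-modules of morphisms are $\alpha$-compact. It is then a retract of the colimit of a diagram of compact objects of $\Cat$, indexed by a poset of cardinality less than $\alpha$. Every exact sequence is an $\alpha$-filtered colimit of exact sequences in $\Cat^\alpha$.
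\item[(F3)] Localizing invariants, as well as $K$, are additive on cofiber sequences of functors. Hence they vanish on categories with countable sums.
\end{itemize}
We will also use that $\bbK$ commutes with arbitrary products \cite{KW}.

\subsection{The categories $\Mot_\alpha$}\label{sub:mot}
Let $\alpha$ be uncountable and regular. Call a presheaf of spectra on $\Cat^\alpha$ \emph{local} if it sends $0$ to $0$ and exact sequences to fiber sequences. By (F2), $\Mot_\alpha$ is the $\infty$-category of local presheaves, and
$$\cU_\alpha(\cA)=\mathsf L\,\Sigma^\infty\Map(-,\cA)\,,$$
where $\mathsf L$ is the localization functor and the mapping space is pointed by the zero functor. For $\cB\in\Cat^\alpha$ we have $\RHom(\cU_\alpha(\cB),X)=X(\cB)$, and the objects $\cU_\alpha(\cB)$ are compact generators. For a presentable stable $\bbD$, colimit preserving functors $\Mot_\alpha\to\bbD$ correspond to $\alpha$-localizing invariants $\Cat\to\bbD$, and also to localizing invariants defined only on $\Cat^\alpha$.

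In particular there is a colimit preserving functor $t_!:\Mot_\alpha\to\Mot$ with $t_!\cU_\alpha=\cU$. It induces the comparison map $c_\alpha$. We write $t^*$ for its right adjoint.

\begin{notation}
Let $\cF_\alpha\cA=\Ind(\cA)^\alpha$ be the category of $\alpha$-compact ind-objects, and let $\cS_\alpha\cA=\cF_\alpha\cA/\cA$. By (F3), $E(\cS_\alpha\cA)\simeq E(\cA)[1]$ for every localizing invariant $E$.
\end{notation}

For every regular $\alpha\geq\aleph_0$ we have $\bbK(\cD)\simeq\RHom(\cU_\alpha(k),\cU_\alpha(\cD))$, compatibly with $t_!$; see \cite[Thms.\,7.12 and 7.16]{CT}, and \cite{BGT,HSS} for ring spectra. Take $\cD=\rep(\cB,\cA)$, tensor with $\cB$, and compose with the evaluation functor $\cD\otimes\cB\to\cA$. This gives natural maps
$$\ev_\alpha:\bbK(\rep(\cB,\cA))\too\RHom(\cU_\alpha(\cB),\cU_\alpha(\cA))\,,\qquad c_\alpha\circ\ev_\alpha=\ev_{\aleph_0}\,.$$

\begin{theorem}[Efimov]\label{thm:efimov}
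If $\cB$ is $\aleph_1$-small and $\cA$ is arbitrary, then
$$\ev_{\aleph_0}:\bbK(\rep(\cB,\cS^2_{\aleph_1}\cA))\too\RHom(\cU(\cB),\cU(\cS^2_{\aleph_1}\cA))$$
is an equivalence.
\end{theorem}

Over the sphere spectrum this is \cite[Thm.\,0.4]{Ef2}. It is proved in \cite[\S4]{Ef2} over any rigid base, in particular over $k$.

\subsection{Oplax colimits}
Let $J$ be a poset and $F:J\to\Cat$ a diagram. The \emph{oplax colimit} $O(F)$ is the colimit of $F$ weighted by the posets $J_{\geq j}$; see \cite{GHN}. It is generated by objects $(j,x)$ with $x\in F(j)$, and
\begin{equation}\label{eq:oplax}
\Hom_{O(F)}((i,x),(j,y))=
\begin{cases}\Hom_{F(j)}(x,y)&\text{if } i\leq j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Here and below we omit the transition functors from the notation. There is an exact sequence
\begin{equation}\label{eq:resolution}
N(F)\too O(F)\too\colim F\,,
\end{equation}
where $N(F)$ is generated by the cones of the canonical maps $(i,x)\to(j,x)$, $i\leq j$. By \eqref{eq:oplax}, restricting $F$ to a subset of $J$ gives a full subcategory of $O(F)$. The functor $O(-)$ preserves colimits and, by \eqref{eq:oplax}, full faithfulness. So it sends objectwise exact sequences to exact sequences.

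\section{Co-representability in $\Mot_\alpha$}\label{sec:alpha}

Fix an uncountable regular cardinal $\alpha$, and write $\cF$ and $\cS$ for $\cF_\alpha$ and $\cS_\alpha$.

\begin{notation}
For a category $\cA$, let $H(\cA)$ be the presheaf $K(\rep(-,\cA))$ on $\Cat^\alpha$. Since $H(\cF\cA)=0$ by (F3), we have a natural map
$$\theta_\cA:H(\cA)\too\fib\big(H(\cF\cA)\to H(\cS\cA)\big)\simeq H(\cS\cA)[-1]\,.$$
Let $H_\infty(\cA)=\colim_m H(\cS^m\cA)[-m]$. This is modelled on the construction $V_l$ of \cite[\S7]{CT}.
\end{notation}

The next lemma is a form of the additive co-representability theorem of \cite{Tab,BGT}. We recall the argument.

\begin{lemma}\label{lem:additive}
There is a natural equivalence $\cU_\alpha(\cA)\simeq\mathsf LH(\cA)$.
\end{lemma}

\begin{proof}
Waldhausen's construction $S_\bullet$ commutes with $\rep(\cB,-)$. Hence
$$H(\cA)=\colim_m\,\big|\Sigma^\infty\Map(-,S_\bullet^{(m)}\cA)\big|[-m]\,.$$
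Applying $\mathsf L$ gives $\colim_m|\cU_\alpha(S^{(m)}_\bullet\cA)|[-m]$. By additivity, all transition maps in this sequence are equivalences.
\end{proof}

The following proof borrows the idea of Rezk's proof \cite{Re} that Goodwillie's approximations are excisive: each transition map factors through a cartesian diagram.

\begin{proposition}\label{prop:local}
The presheaf $H_\infty(\cA)$ is local.
\end{proposition}

\begin{proof}
It clearly vanishes on $0$. Let $\cB'\to\cB\to\cB''$ be an exact sequence in $\Cat^\alpha$. For any $\cC$, we identify $\rep(\cB'',\cC)$ with the full subcategory of $\rep(\cB,\cC)$ of functors which vanish on $\cB'$. Let $\cX\subset\rep(\cB,\cF\cA)$ consist of the functors which send $\cB'$ into $\cA$. We have a commutative diagram
$$
\begin{array}{ccccc}
\rep(\cB'',\cA)&\too&\rep(\cB,\cA)&\too&\rep(\cB',\cA)\\
\downarrow&&\downarrow&&\downarrow\\
\rep(\cB'',\cF\cA)&\too&\cX&\too&\rep(\cB',\cA)\\
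\downarrow&&\downarrow&&\downarrow\\
\rep(\cB'',\cS\cA)&=&\rep(\cB'',\cS\cA)&\too&0
\end{array}
$$
whose vertical composites are zero.

The left Kan extension to $\cB$ of a functor $\cB'\to\cA\subset\Ind(\cA)$ takes values in $\cF\cA$. Indeed, it is computed by a bar construction whose terms are $\alpha$-compact by (F2). So $\cX\to\rep(\cB',\cA)$ has a fully faithful left adjoint, and its kernel is $\rep(\cB'',\cF\cA)$. By additivity, $K$ sends the second row to a fiber sequence. The same holds trivially for the third row. Therefore the termwise fiber $Y$ of the map between their $K$-theories is a fiber sequence.

The second row consists of full subcategories of the categories $\rep(-,\cF\cA)$, and the third row of full subcategories of the categories $\rep(-,\cS\cA)$. All arrows in the diagram are restrictions of the evident ones. Hence $\theta_\cA$, evaluated on the given exact sequence, factors through $Y$. It therefore induces the zero map on total fibers.

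This applies to each $\cS^m\cA$ in place of $\cA$. The total fiber for $H_\infty(\cA)$ is thus a sequential colimit along zero maps, and vanishes.
\end{proof}

\begin{theorem}\label{thm:alpha}
For $\cB$ $\alpha$-small and $\cA$ arbitrary, there is a natural equivalence
$$\RHom(\cU_\alpha(\cB),\cU_\alpha(\cA))\simeq\colim_m\,\bbK(\rep(\cB,\cS_\alpha^m\cA))[-m]\,.$$
\end{theorem}

\begin{proof}
Since $\cU_\alpha$ is localizing, Lemma~\ref{lem:additive} shows that $\mathsf L\theta_\cA$ is an equivalence for all $\cA$. With Proposition~\ref{prop:local} we get $\cU_\alpha(\cA)\simeq\mathsf LH_\infty(\cA)\simeq H_\infty(\cA)$. Now evaluate at $\cB$. The cofiber of $K\to\bbK$ has homotopy only in negative degrees, so replacing $K$ by $\bbK$ does not change the colimit.
\end{proof}

\section{Negligible classes}\label{sec:negligible}

Throughout this section $E$ is a fixed localizing invariant. It is not assumed to preserve any infinite colimits.

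\begin{definition}
A class $\cG$ of categories is \emph{negligible} if $E(\bigoplus_i\cC_i)=0$ for every set-indexed family $(\cC_i)$ of members of $\cG$.
\end{definition}

\begin{lemma}\label{lem:closure}
A finite union of negligible classes is negligible. If $\cG$ is negligible, then so are the class of direct sums of members of $\cG$, the class of retracts of members of $\cG$, and the class of terms of exact sequences whose other two terms are in $\cG$.
\end{lemma}

\begin{proof}
The functor $E$ preserves finite direct sums, and direct sums preserve retracts and exact sequences. For the last class, treat the three positions in the sequence separately.
\end{proof}

\subsection{Semi-orthogonal decompositions}
Let $I$ be a totally ordered set. An \emph{$I$-decomposition} of $\cC$ is a family of subcategories $(\cC_i)_{i\in I}$, called its components, which generate $\cC$ and satisfy $\Hom(\cC_i,\cC_j)=0$ for $i>j$.

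\begin{lemma}\label{lem:swindle}
Let $I$ be $\bbN$ or $\bbN^\op$. If $\cG$ is negligible, so is the class of categories which have an $I$-decomposition with components in $\cG\cup\{0\}$.
\end{lemma}

\begin{proof}
A direct sum of $I$-decomposed categories is $I$-decomposed by the direct sums of the components. So it suffices to show that $E(\cC)$ is a retract of $E(\bigoplus_m\cC_m)$ for every $I$-decomposition of a category $\cC$. This is an Eilenberg swindle.

Let $I=\bbN$. The inclusion of the subcategory generated by the $\cC_j$, $j\geq m$, has a right adjoint $q_m$, which we regard as an endofunctor of $\cC$. We have $q_0=\id$, and there are cofiber sequences $q_{m+1}\to q_m\to p_m$ in which $p_m$ takes values in $\cC_m$. Each object of $\cC$ is generated by finitely many components, so it is killed by $q_m$ and $p_m$ for large $m$. Hence $Q=\bigoplus_{m\geq1}q_m$ and $\bigoplus_mp_m$ are well-defined endofunctors of $\cC$, and we have a cofiber sequence
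$$Q\too\id\oplus Q\too\textstyle\bigoplus_mp_m\,.$$
By additivity, $E(\bigoplus_mp_m)$ is the identity of $E(\cC)$. Since $\bigoplus_mp_m$ factors through $\bigoplus_m\cC_m$, the claim follows. For $I=\bbN^\op$, use left adjoints and reverse the arrows in the cofiber sequences.
\end{proof}

\subsection{Colimits over forests}
A \emph{forest} is a poset in which the predecessors of each element $t$ are well-ordered. Their order type is the \emph{height} $h(t)$. An \emph{$n$-forest} is a forest in which all heights are less than $\omega_n$. For example, $\omega_n$ is an $n$-forest.

\begin{notation}
For a class $\cG$ and an integer $n\geq0$, we define three classes.
\begin{itemize}
\item[-] $\Dec_n(\cG)$ consists of the categories which have an $I$-decomposition with components in $\cG$, for some $I$ with $|I|<\aleph_n$.
\item[-] $\Tr_n(\cG)$ consists of the colimits of diagrams which are indexed by an $n$-forest, take values in $\cG$, and have \emph{fully faithful} transition functors.
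\item[-] $\Ch_n(\cG)$ consists of the colimits of diagrams $\omega_n\to\Cat$ which take values in $\cG$, with arbitrary transition functors.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:forest}
If $\cG$ is negligible, so is $\Tr_0(\cG)$.
\end{lemma}

\begin{proof}
Let $F:T\to\Cat$ be a diagram as in the definition of $\Tr_0(\cG)$. By \eqref{eq:oplax}, $O(F)$ has an $\bbN$-decomposition with components $\bigoplus_{h(t)=m}F(t)$.

Each $t$ of positive height has an immediate predecessor $t^-$. For $y\in F(t^-)$, let $C_t(y)$ be the cone of $(t^-,y)\to(t,y)$. These objects generate $N(F)$. Since $F(t^-)\to F(t)$ is fully faithful, \eqref{eq:oplax} gives
$$\Hom((s,x),C_t(y))=\begin{cases}\Hom_{F(t)}(x,y)&\text{if }s=t,\\0&\text{otherwise.}\end{cases}$$
It follows that $C_t:F(t^-)\to N(F)$ is fully faithful, and that $\Hom(C_s(x),C_t(y))=0$ unless $t=s$ or $t=s^-$. So $N(F)$ has an $\bbN^\op$-decomposition with components $\bigoplus_{h(t)=m+1}F(t^-)$. We conclude by \eqref{eq:resolution} and Lemmas~\ref{lem:closure} and~\ref{lem:swindle}.
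\end{proof}

\begin{proposition}\label{prop:induction}
For every $n\geq0$, the operations $\Dec_n$, $\Tr_n$ and $\Ch_n$ send negligible classes to negligible classes.
\end{proposition}

\begin{proof}
For $\Dec_0$ and $\Tr_0$ this follows from Lemmas~\ref{lem:swindle} and~\ref{lem:forest}. Assume the statement for $\Dec_n$ and $\Tr_n$, and let $\cG$ be negligible. We treat $\Ch_n$, $\Dec_{n+1}$ and $\Tr_{n+1}$ in turn.

\emph{The class $\Ch_n(\cG)$.} Let $F:\omega_n\to\Cat$ take values in $\cG$, and let $F_\beta$ be its restriction to $[0,\beta]$. Then $O(F_\beta)\in\Dec_n(\cG)$, and \eqref{eq:resolution} reads
$$N(F_\beta)\too O(F_\beta)\too F(\beta)\,.$$
By Lemma~\ref{lem:closure}, the categories $O(F_\beta)$ and $N(F_\beta)$, for all such $F$ and all $\beta$, form a negligible class $\cG'$. Now $O(F)$ is the union of its full subcategories $O(F_\beta)$, and $N(F)$ is the union of its full subcategories $N(F_\beta)$. So both lie in $\Tr_n(\cG')$. By \eqref{eq:resolution} and Lemma~\ref{lem:closure}, $\Ch_n(\cG)$ is negligible.

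\emph{The class $\Dec_{n+1}(\cG)$.} A set $I$ with $|I|\leq\aleph_n$ is the union of an $\omega_n$-chain of subsets of cardinality less than $\aleph_n$. Taking the subcategories generated by the corresponding components, we get $\Dec_{n+1}(\cG)\subset\Tr_n(\Dec_n(\cG))$.

\emph{The class $\Tr_{n+1}(\cG)$.} Let $F:T\to\Cat$ be a diagram as in the definition. Lemma~\ref{lem:rho} writes the order of $\omega_{n+1}$ as an increasing union of orders $\leq_\nu$, $\nu<\omega_n$, each of which makes $\omega_{n+1}$ an $n$-forest. Let $T_\nu$ be the set $T$ with the order
$$s\leq_\nu t\iff s\leq t\ \text{ and }\ h(s)\leq_\nu h(t)\,.$$
The function $h$ identifies the $\leq_\nu$-predecessors of $t$ with those of $h(t)$, as ordered sets. So $T_\nu$ is an $n$-forest. The nerve of $T$ is the increasing union of the nerves of the $T_\nu$, and therefore
$$\colim_TF\simeq\colim_{\nu<\omega_n}\,\colim_{T_\nu}F\,.$$
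Thus $\Tr_{n+1}(\cG)\subset\Ch_n(\Tr_n(\cG))$.
\end{proof}

\begin{theorem}\label{thm:negligible}
If a localizing invariant vanishes on all direct sums of $\aleph_1$-small categories, then it vanishes on all $\aleph_n$-small categories, for every $n<\omega$.
\end{theorem}

\begin{proof}
We show by induction on $n\geq1$ that $\Cat^{\aleph_n}$ is negligible. By (F2), an $\aleph_{n+1}$-small category is a retract of a colimit of compact objects over a poset of cardinality at most $\aleph_n$. Write this poset as the union of an $\omega_n$-chain of subsets of cardinality less than $\aleph_n$. This shows that the colimit lies in $\Ch_n(\Cat^{\aleph_n})$. Now apply Proposition~\ref{prop:induction} and Lemma~\ref{lem:closure}.
\end{proof}

\section{Co-representability in $\Mot$}\label{sec:main}

Let $\alpha$ be an uncountable regular cardinal.

\begin{proposition}\label{prop:sums}
If $\cB=\bigoplus_{i\in I}\cB_i$ with all $\cB_i$ $\aleph_1$-small, then $c_\alpha(\cB,\cA)$ is an equivalence for every $\cA$.
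\end{proposition}

\begin{proof}
The source and the target of $c_\alpha(-,\cA)$ send $\alpha$-filtered colimits to limits. So we may assume that $|I|<\alpha$, in which case $\cB$ is $\alpha$-small. Write $c=c_\alpha(\cB,-)$, and consider
$$\bbK(\rep(\cB,\cS^2_{\aleph_1}\cA))[-2]\stackrel{w}{\too}\RHom(\cU_\alpha(\cB),\cU_\alpha(\cA))\stackrel{c}{\too}\RHom(\cU(\cB),\cU(\cA))\,,$$
where $w$ is induced by $\ev_\alpha$. Since $\bbK$ preserves products and $\cU$ preserves direct sums, $cw$ is the product of the corresponding maps for the $\cB_i$. By Theorem~\ref{thm:efimov} it is an equivalence. So $s=w(cw)^{-1}$ is a section of $c$, natural in $\cA$.

Take $\cA=\cB$. The class of the identity functor has an image under
$$\bbK(\rep(\cB,\cB))\too\bbK(\rep(\cB,\cS^2_{\aleph_1}\cB))[-2]\,,$$
and by naturality of $\ev_\alpha$ the map $w$ sends this image to the identity of $\cU_\alpha(\cB)$. Since $scw=w$, the transformation $sc$ fixes this identity.

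As $\cU_\alpha(\cB)$ is compact, $\RHom(\cU_\alpha(\cB),\cU_\alpha(-))$ is an $\alpha$-localizing invariant. By \S\ref{sub:mot}, its endomorphism $sc$ extends to an endomorphism of the functor $\RHom(\cU_\alpha(\cB),-)$ on $\Mot_\alpha$. The Yoneda lemma now gives $sc=\id$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cB$ be $\aleph_n$-small for some $n<\omega$. Then $c_\alpha(\cB,\cA)$ is an equivalence for every $\cA$. If $\cB$ is also $\alpha$-small, we obtain a natural equivalence
$$\colim_m\,\bbK(\rep(\cB,\cS_\alpha^m\cA))[-m]\stackrel{\sim}{\too}\RHom(\cU(\cB),\cU(\cA))\,.$$
\end{theorem}

\begin{proof}
For fixed $\cA$, the functor $\fib c_\alpha(-,\cA)$ is a localizing invariant with values in $\Spt^\op$. By Proposition~\ref{prop:sums} and Theorem~\ref{thm:negligible} it vanishes on $\cB$. The formula then follows from Theorem~\ref{thm:alpha}.
\end{proof}

\section{A localizing invariant which is not motivic}\label{sec:counter}

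Fix a set $\Lambda$ of cardinality $\aleph_\omega$ and a residue field $\kappa$ of $\pi_0k$. For $n\geq1$ put
$$A_n=\kappa[a_1,\dots,a_n,b_1,\dots,b_n]\,,\qquad q=\sum_ia_ib_i\,,\qquad D_n=A_n[q^{-1}]\,.$$
We write $\cC\otimes D_n$ for $\cC\otimes_k\perf(D_n)$.

\subsection{Construction}
Let $P_n$ be the poset of subsets of $[n]=\{1,\dots,n\}$, and let $P_n^d\subset P_n$ consist of the subsets with at most $d$ elements. For a category $\cC$, consider the diagram
$$F_n:P_n\too\Cat\,,\qquad S\longmapsto\prod_{\Lambda^S}(\cC\otimes D_n)\,,$$
whose transition functors are given by pullback along the projections $\Lambda^T\to\Lambda^S$. Put $O_n(\cC)=O(F_n)$ and $O_n^d(\cC)=O(F_n|_{P_n^d})$, and define
$$\cO(\cC)=\bigcup_{d\geq0}\ \prod_{n\geq1}O_n^d(\cC)\ \subset\ \prod_{n\geq1}O_n(\cC)\,.$$

The poset $P_n$ is symmetric monoidal under union, and it acts compatibly on the weights $(P_n)_{\geq S}$. So it acts on $O_n(\cC)$, naturally in $\cC$, with $T\cdot(S,y)=(S\cup T,y)$. For $r\geq0$ put
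$$L_r(z)=\colim_{T\in P_n^r}T\cdot z\,.$$
This is a finite colimit, and $L_r$ sends $O_n^d(\cC)$ into $O_n^{d+r}(\cC)$. Acting on all factors at once, we get a sequence $\id=L_0\to L_1\to L_2\to\cdots$ of exact endofunctors of $\cO(\cC)$.

\begin{definition}
Let $\cN(\cC)\subset\cO(\cC)$ be generated by the cones of all the maps $z\to L_r(z)$. We set
$$\Psi(\cC)=\cO(\cC)/\cN(\cC)\,,\qquad E_\Lambda(\cC)=\bbK(\Psi(\cC))\,.$$
\end{definition}

The functor $O_n(\cC)\to\colim F_n=F_n([n])$ inverts the maps $z\to T\cdot z$. Since $P_n^r$ has a least element, it also inverts $z\to L_r(z)$. So for each $n\geq1$ and $\lambda\in\Lambda^n$ we have a natural functor
$$\pi_\lambda:\Psi(\cC)\too\cC\otimes D_n\,.$$

\begin{lemma}\label{lem:hom}
For $z,z'\in\cO(\cC)$ we have
$$\Hom_{\Psi(\cC)}(z',z)\simeq\colim_r\Hom_{\cO(\cC)}(z',L_r(z))\,.$$
\end{lemma}

\begin{proof}
Fix $n$. The action of $P_n$ extends to an action of those presheaves of spaces on $P_n$ which are finite colimits of representable ones, with the Day convolution $*$. The functor $L_r$ is the action of the colimit $\ell_r$ of the presheaves represented by the $T\in P^r_n$.

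The value of $\ell_r*\ell_s$ at $V\in P_n$ is the nerve of the poset
$$\{(T,T')\in P_n^r\times P_n^s\mid V\subset T\cup T'\}\,.$$
It is empty if $|V|>r+s$. It is contractible if $|V|\leq r$, by the zigzag
$$(T,T')\geq(T\cap V,T'\cap V)\leq(V,T'\cap V)\geq(V,\emptyset)\,.$$
The case $s=0$ describes $\ell_r$ itself.

If a presheaf $X$ is empty outside $P_n^m$, and a presheaf $Y$ is contractible on $P_n^m$, then $\Map(X,Y)$ is contractible. Hence there is a map $\ell_r*\ell_s\to\ell_{r+s}$, and the composites
$$\ell_r\to\ell_r*\ell_s\to\ell_{r+s}\,,\qquad\ell_r*\ell_s\to\ell_{r+s}\to\ell_{r+s}*\ell_s$$
are homotopic to the transition maps. The shift $s$ does not depend on $n$, so we get the same maps and homotopies between endofunctors of $\cO(\cC)$.

Let $L=\colim_rL_r$, a colimit preserving endofunctor of $\Ind(\cO(\cC))$. By the above, $L\to LL_s$ and $L\to L_sL$ are equivalences for all $s$. So both natural maps $L\to L^2$ are equivalences, and $L$ is a localization functor \cite[Prop.\,5.2.7.4]{HTT}. Its kernel contains $\cN(\cC)$, because $L\simeq LL_s$. The kernel is generated by the cones of the maps $z\to L(z)$ with $z\in\cO(\cC)$, and these lie in $\Ind(\cN(\cC))$. So the kernel is $\Ind(\cN(\cC))$, and the formula follows.
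\end{proof}

\begin{proposition}\label{prop:Elocalizing}
$E_\Lambda$ is an $\aleph_{\omega+1}$-localizing invariant.
\end{proposition}

\begin{proof}
Clearly $\Psi(0)=0$. Let $\cA\to\cB\to\cC$ be exact. By (F1) and the exactness of oplax colimits, $\cO(\cA)\to\cO(\cB)\to\cO(\cC)$ is exact. These functors commute with the $L_r$, so $\Psi(\cA)\to\Psi(\cB)$ is fully faithful by Lemma~\ref{lem:hom}. Its cofiber is the quotient of $\cO(\cC)$ by the subcategory generated by the image of $\cN(\cB)$. This subcategory is $\cN(\cC)$, because every object of $\cO(\cC)$ is a retract of one coming from $\cO(\cB)$. So $\Psi$ preserves exact sequences.

All products in the construction have at most $\aleph_\omega$ factors. As $\Cat$ is compactly generated, they commute with $\aleph_{\omega+1}$-filtered colimits. So $\cO$ preserves such colimits. If $\cC=\colim\cC_j$ is one of them, then $\cN(\cC)$ is generated by the images of the $\cN(\cC_j)$. Hence $\Psi$ and $E_\Lambda$ preserve these colimits too.
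\end{proof}

\subsection{Clifford matrices}
Let $\epsilon=(\epsilon_1,\dots,\epsilon_n)$ be idempotents in a commutative $\kappa$-algebra $B$. In $B\otimes_\kappa A_n$ put
$$v_i=1-\epsilon_i+\epsilon_ia_i\,,\qquad w_i=b_i\big(\epsilon_i+(1-\epsilon_i)a_i\big)\,,$$
so that $v_iw_i=a_ib_i$. On the exterior algebra of a free module of rank $n$, let $\iota_i$ and $e_i$ be the contraction and the exterior multiplication associated with the $i$-th basis vector. The odd operator $\sum_i(v_i\iota_i+w_ie_i)$ has square $q$. Let $g(\epsilon)$ be its component from the odd part to the even part, and $g'(\epsilon)$ its other component. In fixed monomial bases these are square matrices of size $2^{n-1}$. This is the usual Koszul matrix factorization; compare Suslin's matrices \cite{Su}.

Over $B\otimes_\kappa D_n$, the matrix $g(\epsilon)$ has inverse $q^{-1}g'(\epsilon)$. Hence:
\begin{equation}\label{eq:linear}
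\parbox{0.8\textwidth}{both $g(\epsilon)$ and $g(\epsilon)^{-1}$ are sums of $n$ matrices, the $i$-th of which depends only on $\epsilon_i$.}
\end{equation}

\begin{lemma}\label{lem:clifford}
The element $\sum_{\epsilon\in\{0,1\}^n}(-1)^{n-\sum\epsilon_i}\,[g(\epsilon)]$ of $K_1(D_n)$ is not zero.
\end{lemma}

\begin{proof}
Let $\bar A=A_n/(q)$. The boundary map $K_1(D_n)\to G_0(\bar A)$ of Quillen's localization sequence sends $[g(\epsilon)]$, up to a global sign, to the class of the cokernel $M_\epsilon$ of $g(\epsilon)$ over $A_n$.

Let $N=\bar A/(b_1,\dots,b_n)=\kappa[a_1,\dots,a_n]$. The hypersurface $\bar A$ is regular away from the origin. So for a finitely generated $\bar A$-module $M$, the modules $\mathrm{Tor}_j^{\bar A}(M,N)$ have finite length and are $2$-periodic for large $j$; see \cite{Eis}. By the long exact sequence, Hochster's invariant \cite{Ho}
$$\vartheta(M)=\mathrm{length}\,\mathrm{Tor}^{\bar A}_{2j}(M,N)-\mathrm{length}\,\mathrm{Tor}^{\bar A}_{2j+1}(M,N)\qquad(j\gg0)$$
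defines a homomorphism $G_0(\bar A)\to\bbZ$.

The module $M_\epsilon$ has a free resolution over $\bar A$ whose differentials are alternately $g(\epsilon)$ and $g'(\epsilon)$. All the $w_i$ vanish in $N$. So $\vartheta(M_\epsilon)$ is the Euler characteristic of the Koszul complex of $(v_1,\dots,v_n)$ over $\kappa[a_1,\dots,a_n]$. If all $\epsilon_i$ equal $1$, then $v_i=a_i$ and $\vartheta(M_\epsilon)=1$. Otherwise some $v_i$ equals $1$, and $\vartheta(M_\epsilon)=0$. Our element is therefore sent to $\pm1$.
\end{proof}

\subsection{The counterexample}
Let $R$ be the $k$-algebra of locally constant functions on $\{0,1\}^\Lambda$, that is, the colimit of the algebras $k^{\{0,1\}^S}$ over the finite subsets $S\subset\Lambda$. For $\mu\in\Lambda$ let $x_\mu$ be the $\mu$-th coordinate, an idempotent of $R$. For a finite set $T\subset\Lambda$ let $x_T=\prod_{\mu\in T}x_\mu$. Consider the functor
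$$f:\cT=\bigoplus_{T\subset\Lambda\text{ finite}}\perf(k)\too\cR=\perf(R)$$
which sends the generator of the summand $T$ to $x_TR$. (The same basis is used in the $K$-theory of Bernoulli shifts; see \cite{CEL}.) Both categories are $\aleph_{\omega+1}$-small.

\begin{lemma}\label{lem:motivic}
The functor $f$ is a motivic equivalence.
\end{lemma}

\begin{proof}
It is the filtered colimit of the analogous functors $f_S$ for finite $S\subset\Lambda$. The value of $x_T$ at the indicator function of $V\subset S$ is $1$ if $T\subset V$, and $0$ otherwise. So $\cU(f_S)$ is an endomorphism of a finite sum of copies of $\cU(k)$ given by a unitriangular integer matrix.
\end{proof}

\begin{lemma}\label{lem:class}
There is a class $\xi\in\pi_1E_\Lambda(\cR)$ such that
$$\pi_\lambda(\xi)=[g(x_{\lambda_1},\dots,x_{\lambda_n})]\in K_1(R\otimes_kD_n)$$
for all $n\geq1$ and all $\lambda\in\Lambda^n$.
\end{lemma}

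\begin{proof}
The ring $R\otimes_kD_n$ is the ordinary ring of locally constant $D_n$-valued functions on $\{0,1\}^\Lambda$. Let $y_n$ be the free module of rank $2^{n-1}$ over it, and let $z=((\emptyset,y_n))_n\in\cO(\cR)$. For $T\subset[n]$, let $M_n(T)$ be the ring of all functions from $\Lambda^T$ to the matrix ring $\mathrm{End}(y_n)$. By Lemma~\ref{lem:hom} and \eqref{eq:oplax},
$$\mathrm{End}_{\Psi(\cR)}(z)\simeq\colim_r\ \prod_n\ \colim_{T\in P_n^r}M_n(T)\,,$$
where the inner colimit is a homotopy colimit.

To compute it, fix an element of $\Lambda$, and let $\rho_i$ be the operator on $M_n([n])$ which substitutes this element for the $i$-th variable. The $\rho_i$ are commuting idempotents. For $V\subset[n]$, let $W_V$ be the subgroup on which $\rho_i=0$ for $i\in V$ and $\rho_i=1$ for $i\notin V$. Then $M_n(T)=\bigoplus_{V\subset T}W_V$. So the diagram $M_n$ on $P_n^r$ is the direct sum, over $V\in P_n^r$, of the left Kan extensions of $W_V$ from the object $V$. Its homotopy colimit is thus the subgroup $\bigoplus_{|V|\leq r}W_V$ of $M_n([n])$, which consists of the sums of functions of at most $r$ variables.

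Hence the ring homomorphism
$$\pi_0\mathrm{End}_{\Psi(\cR)}(z)\too\prod_nM_n([n])$$
induced by the functors $\pi_\lambda$ is injective, and its image contains every sequence of sums of functions of one variable. By \eqref{eq:linear}, the image contains the sequence of functions $\lambda\mapsto g(x_{\lambda_1},\dots,x_{\lambda_n})$, and also its inverse. This sequence therefore defines an automorphism of $z$ in $\Psi(\cR)$. Let $\xi$ be its class.
\end{proof}

\begin{proposition}\label{prop:obstruction}
For every $\zeta\in\pi_1E_\Lambda(\cT)$, there are $n\geq1$ and $\lambda\in\Lambda^n$ such that $f_*\pi_\lambda(\zeta)\neq\pi_\lambda(\xi)$.
\end{proposition}

\begin{proof}
Since $\bbK$ preserves filtered colimits, $\zeta$ comes from the subcategory of $\Psi(\cT)$ generated by a single object $z\in\prod_mO^d_m(\cT)$, for some $d$. Take $n=d+1$. The component $z_n$ lies in the subcategory generated by finitely many objects $(S_j,y_j)$ with $|S_j|<n$. For each $j$, choose $i(j)\in[n]\setminus S_j$.

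Each $y_j$ is a family, indexed by $\Lambda^{S_j}$, of objects of $\cT\otimes D_n=\bigoplus_T\perf(D_n)$. Each of these objects has only finitely many non-zero components. For $\lambda\in\Lambda^n$, let $\varphi_i(\lambda)$ be the union of all $T$ such that the $T$-component of $y_j(\lambda|_{S_j})$ is non-zero for some $j$ with $i(j)=i$. This is a finite subset of $\Lambda$, and it does not depend on $\lambda_i$.

By Lemma~\ref{lem:free}, there is a $\lambda$ with distinct entries such that $\lambda_i\notin\varphi_i(\lambda)$ for all $i$. Let $T_0=\{\lambda_1,\dots,\lambda_n\}$. Then $T_0$ is contained in no $\varphi_i(\lambda)$, so the $T_0$-component of every $y_j(\lambda|_{S_j})$ is zero. Hence the $T_0$-component of the object $\pi_\lambda(z)$ is zero, and so is that of the class $\pi_\lambda(\zeta)\in\bigoplus_TK_1(D_n)$.

For $V\subset T_0$, let $\chi_V:R\to k$ be evaluation at the indicator function of $V$, and put
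$$\Delta=\sum_{V\subset T_0}(-1)^{n-|V|}(\chi_V)_*:K_1(R\otimes_kD_n)\too K_1(D_n)\,.$$
By inclusion--exclusion, $\Delta f_*$ is the projection onto the summand $T_0$. Thus $\Delta f_*\pi_\lambda(\zeta)=0$. On the other hand, $\Delta\pi_\lambda(\xi)$ is the non-zero element of Lemma~\ref{lem:clifford}.
\end{proof}

\begin{theorem}\label{thm:sharp}
The $\aleph_{\omega+1}$-localizing invariant $E_\Lambda$ does not invert the motivic equivalence $f$. For every regular $\alpha>\aleph_\omega$, the class of $\cU(f)^{-1}$ is not in the image of $\pi_0c_\alpha(\cR,\cT)$. Consequently the map
$$\colim_m\,\bbK(\rep(\cR,\cS_\alpha^m\cT))[-m]\too\RHom(\cU(\cR),\cU(\cT))$$
is not surjective on $\pi_0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:obstruction} and the naturality of $\pi_\lambda$, the class $\xi$ is not in the image of $E_\Lambda(f)$.

Suppose that $u:\cU_\alpha(\cR)\to\cU_\alpha(\cT)$ satisfies $t_!(u)=\cU(f)^{-1}$. By Proposition~\ref{prop:Elocalizing}, $E_\Lambda$ and the transformations $\pi_\lambda:E_\Lambda\to\bbK(-\otimes D_n)$ extend to $\Mot_\alpha$. The extension of $\bbK(-\otimes D_n)$ factors through $t_!$, so $u$ acts on it as $f_*^{-1}$. Thus $\zeta=u_*\xi$ satisfies $f_*\pi_\lambda(\zeta)=\pi_\lambda(\xi)$ for all $\lambda$. This contradicts Proposition~\ref{prop:obstruction}. The last assertion follows from Theorem~\ref{thm:alpha}.
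\end{proof}

\section{Universality and Chern characters}

\begin{theorem}\label{thm:universal}
For an uncountable regular cardinal $\alpha$, the following are equivalent:
\begin{itemize}
\item[(i)] $\alpha<\aleph_\omega$;
\item[(ii)] $c_\alpha(\cB,\cA)$ is an equivalence for all $\cB$ and $\cA$;
\item[(iii)] every $\alpha$-localizing invariant is of the form $G\circ\cU$, with $G$ an exact functor on $\Mot$;
\item[(iv)] every $\alpha$-localizing invariant inverts the motivic equivalences.
\end{itemize}
Moreover, for $n<\omega$, every localizing invariant inverts the motivic equivalences between $\aleph_n$-small categories.
\end{theorem}

\begin{proof}
Assume (i). Every $\cB$ is an $\alpha$-filtered colimit of $\alpha$-small categories, and Theorem~\ref{thm:main} applies to these. Passing to the limit gives (ii).

If (ii) holds, the unit $\cU_\alpha\to t^*\cU$ is an equivalence, as one checks on the generators $\cU_\alpha(\cB)$. Every $\alpha$-localizing invariant factors through $\cU_\alpha$, so (iii) follows. Clearly (iii) implies (iv). Since $\aleph_\omega$ is not regular, (iv) implies (i) by Theorem~\ref{thm:sharp}.

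For the last assertion, let $\alpha=\aleph_n$ with $n\geq1$, and let $E:\Cat\to\bbD$ be a localizing invariant. Choose a small full stable subcategory $\bbD_0\subset\bbD$ containing $E(\Cat^\alpha)$. By \S\ref{sub:mot}, the composite $\Cat^\alpha\to\bbD_0\subset\Ind(\bbD_0)$ factors through $\cU_\alpha$. And $\cU_\alpha\simeq t^*\cU$ inverts the motivic equivalences.
\end{proof}

\begin{corollary}\label{cor:chern}
Let $\cB$ be $\aleph_n$-small for some $n<\omega$, and let $E:\Cat\to\Spt$ be any localizing invariant. Evaluation at the identity of $\cU(\cB)$ identifies the spectrum of natural transformations $\RHom(\cU(\cB),\cU(-))\to E$ with $E(\cB)$.
\end{corollary}

\begin{proof}
We may assume that $n\geq1$; put $\alpha=\aleph_n$. By Theorem~\ref{thm:main}, the source is $\RHom(\cU_\alpha(\cB),\cU_\alpha(-))$. This functor preserves $\alpha$-filtered colimits, so it is the left Kan extension of its restriction to $\Cat^\alpha$. We may therefore restrict both functors to $\Cat^\alpha$. By \S\ref{sub:mot} they then correspond to colimit preserving functors on $\Mot_\alpha$, the first of which is co-represented by $\cU_\alpha(\cB)$. The Yoneda lemma finishes the proof.
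\end{proof}

\appendix
\section{Infinite combinatorics}

Both lemmas below are known; we include proofs for completeness. The first restates the existence of Todorcevic's subadditive function $\rho$ on the successor of a regular cardinal \cite{To}.

\begin{lemma}\label{lem:rho}
The order of $\omega_{n+1}$ is the union of an increasing family of partial orders $\leq_\nu$, $\nu<\omega_n$, each of which makes $\omega_{n+1}$ an $n$-forest.
\end{lemma}

\begin{proof}
By induction on $\beta<\omega_{n+1}$ we construct sets $I_\nu(\beta)\subset[0,\beta]$, $\nu<\omega_n$, such that:
\begin{itemize}
\item[(a)] $\beta\in I_\nu(\beta)$ and $|I_\nu(\beta)|<\aleph_n$;
\item[(b)] the sets $I_\nu(\beta)$ increase with $\nu$, and their union is $[0,\beta]$;
\item[(c)] if $\gamma\in I_\nu(\beta)$, then $I_\nu(\gamma)=I_\nu(\beta)\cap[0,\gamma]$.
\end{itemize}
It then suffices to declare that $\gamma\leq_\nu\beta$ when $\gamma\in I_\nu(\beta)$.

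Given $\beta$, choose a strictly increasing sequence $(\beta_\sigma)_{\sigma<\tau}$ of ordinals less than $\beta$, with $\tau\leq\omega_n$, such that every $\gamma<\beta$ is at most some $\beta_\sigma$. By (b) and the regularity of $\omega_n$, for each $\sigma$ there is an ordinal $\nu_\sigma$ with $\sigma\leq\nu_\sigma<\omega_n$ such that $\beta_\eta\in I_{\nu_\sigma}(\beta_\sigma)$ for all $\eta<\sigma$. Put
$$I_\nu(\beta)=\{\beta\}\cup\bigcup_{\nu_\sigma\leq\nu}I_\nu(\beta_\sigma)\,.$$
The union is indexed by a subset of $[0,\nu]$, so (a) holds by regularity. Property (b) is clear. If $\eta<\sigma$ both occur in the union, then $\beta_\eta\in I_\nu(\beta_\sigma)$, and so $I_\nu(\beta_\eta)=I_\nu(\beta_\sigma)\cap[0,\beta_\eta]$. Each set in the union is therefore an initial segment of $I_\nu(\beta)$, which gives (c).
\end{proof}

The second is the half of Kuratowski's free set theorem \cite{Ku} that we need.

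\begin{lemma}\label{lem:free}
Let $|\Lambda|\geq\aleph_{n-1}$. For $i\in[n]$, let $\varphi_i$ be a function from $\Lambda^n$ to the finite subsets of $\Lambda$ which does not depend on the $i$-th variable. Then there is a $\lambda\in\Lambda^n$ with distinct entries such that $\lambda_i\notin\varphi_i(\lambda)$ for all $i$.
\end{lemma}

\begin{proof}
Choose disjoint subsets $X_1,\dots,X_n$ of $\Lambda$ with $|X_i|=\aleph_{i-1}$. We pick $\lambda_n,\dots,\lambda_1$ in this order. Once $\lambda_{i+1},\dots,\lambda_n$ are chosen, the union of the sets
$$\varphi_i(\mu_1,\dots,\mu_{i-1},-,\lambda_{i+1},\dots,\lambda_n)\,,\qquad\mu_j\in X_j\,,$$
has cardinality less than $\aleph_{i-1}$. Pick $\lambda_i\in X_i$ outside this union.
\end{proof}

\end{document}
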